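\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ned}{\mathsf{ned}}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\wgt}{\mathsf{wgt}}
\newcommand{\ins}{\mathsf{ins}}
\newcommand{\AH}{\mathbb{AH}_{\ned}}
\newcommand{\AC}{\mathcal{AC}^{\vartriangleright}}
\newcommand{\pspace}{\textsc{Pspace}}
\newcommand{\conexp}{\textsc{coNExp}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\lo}[1]{\underline{#1}}
\newcommand{\hi}[1]{\overline{#1}}

\title{Asymptotic Hausdorff and the Complexity of Language Similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
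We determine the complexity of the Asymptotic Hausdorff distance $\AH$ of Fisman and Meirom for regular and for bounded context-free languages.

For regular languages we prove a dichotomy. For an algebraic number $\nu\in[0,1)$, deciding whether the distance is at most $\nu$ is \pspace-complete if $\nu$ is rational, and undecidable otherwise. The distance can be computed to any precision in polynomial space. Previously, only a \conexp{} approximation was known, within a factor equal to the number of states. Our algorithm also computes the asymptotic repair cost of Benedikt, Puppis and Riveros exactly in polynomial space.

For bounded context-free languages the threshold problem is $\Pi_2^p$-complete. The possible distances are exactly the algebraic numbers in $[0,1]$, and the exact value is computable in polynomial time with a $\Sigma_2^p$ oracle.
\end{abstract}

\section{Introduction}

Program repair, robustness analysis and automata learning all ask how far one language is from another. For infinite languages, a natural answer is the fraction of letters that must be edited in long words. Benedikt et al.~\cite{BPR} formalized this fraction as the \emph{asymptotic repair cost}
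\[
\AC(X,Y)=\lim_{k\to\infty}\ \sup_{x\in X,\,|x|\ge k}\ \inf_{y\in Y}\frac{\ed(x,y)}{|x|}.
\]
Fisman and Meirom~\cite{FM} showed that $\AC$ violates the triangle inequality. They obtained a pseudo-metric by using instead the normalized edit distance $\ned$ of~\cite{MV}:
\[
\delta(X,Y)=\lim_{k\to\infty}\ \sup_{x\in X,\,|x|\ge k}\ \inf_{y\in Y}\ned(x,y),
\qquad
\AH(X,Y)=\max\{\delta(X,Y),\delta(Y,X)\}.
\]
Here $\delta$ abbreviates their directional distance $\AH^{\vartriangleright}$. For regular languages, they proved \pspace-hardness and gave an approximation, but no decision procedure.

The repair cost of regular languages is always rational~\cite{BPR}. The next example shows that $\delta$ behaves differently.

\begin{example}\label{ex:golden}
Let $X=a^*b^*$ and $Y=b^*(ac)^*$. A repair of $x=a^mb^n$ can retain some $a$'s or some $b$'s, but not both. Put $\theta=m/(m+n)$. Retaining the $b$'s costs $\theta$. Retaining the $a$'s costs $1/(1+\theta)$, since the inserted $c$'s lengthen the edit path. Hence
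\[
\delta(X,Y)=\max_{0\le\theta\le1}\min\Big\{\theta,\frac1{1+\theta}\Big\}=\frac{\sqrt5-1}{2}.
\]
\end{example}

Computing the distance may therefore mean three different things: comparing it with a threshold, approximating it, or producing an exact description of it. We address all three. Our main contribution is the dichotomy of Theorem~\ref{thm:dichotomy}: for regular languages, every rational threshold in $[0,1)$ gives a \pspace-complete problem, and every irrational algebraic one gives an undecidable problem. For bounded context-free languages (BCFLs), Theorem~\ref{thm:bounded} gives matching bounds and an exact algorithm.

\begin{center}
\small
\begin{tabular}{lll}
\hline
Problem & Earlier work & This paper\\
\hline
Regular, rational threshold & \pspace-hard \cite{FM} & \pspace-complete\\
Regular, approximation & factor $d$, \conexp{} \cite{FM} & error $2^{-k}$, polynomial space\\
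Regular, irrational algebraic threshold & -- & undecidable\\
Regular, threshold for $\AC$ & \pspace-hard, \conexp{} \cite{BPR} & \pspace-complete\\
BCFL, rational threshold & \textsc{Exp} \cite{FM} & $\Pi_2^p$-complete\\
BCFL, exact value & \textsc{Exp} \cite{FM}, see Remark~\ref{rem:exp} & $\mathrm{FP}^{\Sigma_2^p}$\\
\hline
\end{tabular}
\end{center}
In the table, $d$ is the number of states of the minimal DFA of $Y$. The appendix contains the complete proofs.

\section{Computing Language Similarity in the Literature}

\paragraph{Repair cost.}
Benedikt et al.~\cite{BPR} compute $\AC$ by determinizing the edit cost in each strongly connected component of the target automaton, and then optimizing over mixtures of cycles. Claim~\ref{clm:formula} adapts their characterization to a variable price for insertions. Our improvement from \conexp{} to \pspace{} comes from the fact that polynomially many cycles suffice, and that only their mean costs need to be stored.

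\paragraph{Normalized edit distance.}
Replacing a ratio by a parametrized difference is Dinkelbach's method~\cite{Din}. It was applied to $\ned$ on pairs of words in~\cite{VMA}, and we apply it to languages. For BCFLs we use the cyclic edit graphs and interleavings of~\cite{FM}, in a modified linear program.

\paragraph{Weighted automata.}
Krob~\cite{Krob} proved that universality of min-plus automata with integer weights is undecidable; see also~\cite{ABK}. Daviaud et al.~\cite{DGM} used a separator letter to deduce that the tropical joint spectral radius is uncomputable. They also showed that it is computable in polynomial space when all matrix entries are finite and rational. Edit costs within a component are always finite, so Krob's theorem does not apply to them directly. We show that one irrational weight restores undecidability (Claim~\ref{clm:dense}). The matrix games of Claim~\ref{clm:game} are of the kind found in von Neumann's growth model~\cite{KMT}.

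\section{A Parametric View of $\AH$}\label{sec:param}

\paragraph{Edit paths (Preliminaries).}
An \emph{edit path} $p:x\leadsto y$ is a sequence of no-ops, substitutions, deletions and insertions that reads $x$ and writes $y$. Let $\wgt(p)$ count its operations other than no-ops, and let $\ins(p)$ count its insertions. Thus $|p|=|x|+\ins(p)$. The distances $\ed(x,y)$ and $\ned(x,y)$ are the minima of $\wgt(p)$ and of $\wgt(p)/|p|$, respectively.

Throughout, $X$ and $Y$ are infinite, and a $\limsup$ over words is taken as their length tends to infinity. Terms $O(1)$ may depend on the languages, but not on the words considered. We use standard facts on linear programming from~\cite{Sch}.

Directly from the definition,
\begin{equation}\label{eq:sym}
\AH(X\cup Y,Y)=\delta(X,Y).
\end{equation}
Hence lower bounds for $\delta$ carry over to $\AH$. Upper bounds carry over by treating the two directions separately. We therefore work with $\delta$.

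\paragraph{Discounting insertions.}
For $\lambda\in[0,1)$, define the \emph{price} of an edit path as $c_\lambda(p)=\wgt(p)-\lambda\,\ins(p)$. A no-op is free, an insertion has price $1-\lambda$, and the other operations have price $1$. Let
\[
e_\lambda(x,Y)=\inf\{c_\lambda(p)\mid p:x\leadsto y,\ y\in Y\},
\qquad
g(\lambda)=\limsup_{x\in X}\frac{e_\lambda(x,Y)}{|x|}.
\]
In particular, $g(0)=\AC(X,Y)$.

\begin{claim}\label{clm:sign}
Let $\delta=\delta(X,Y)$ and $\lambda\in[0,1)$. Then $g(\lambda)-\lambda$ lies between $\delta-\lambda$ and $(\delta-\lambda)/(1-\delta)$, where the latter is $+\infty$ if $\delta=1$. In particular, $g(\lambda)-\lambda$ and $\delta-\lambda$ have the same sign.
\end{claim}

Taking $\lambda=0$ gives $\AC/(1+\AC)\le\delta\le\AC$. So the approximation factor $d$ of~\cite{FM} can already be replaced by $2$, for arbitrary languages.

\section{$\AH$ for Regular Languages}\label{sec:regular}

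\subsection{Rational Thresholds}

Let $A$ and $B$ be trim NFAs for $X$ and $Y$, without $\varepsilon$-transitions and with at most $n$ states each. Let $\lambda\in[0,1)$ be rational with denominator $q$.

A \emph{component} is a maximal set of mutually reachable states, possibly a singleton. We write $D\preceq D'$ if $D'$ is reachable from $D$, and $D\prec D'$ if moreover $D\ne D'$. For a component $D$ of $B$, let $e_D(x)$ be the least price of editing $x$ into the label of a path inside $D$. This path may be empty, and its endpoints are arbitrary. Cutting an edit path in two gives
\begin{equation}\label{eq:super}
e_D(xx')\ge e_D(x)+e_D(x').
\end{equation}

\paragraph{Profiles.}
For $s,s'\in D$, let $m_x(s,s')$ be the least price of editing $x$ into the label of a path from $s$ to $s'$. For a letter $a$ we have $m_a(s,s')\le n$, since one can delete $a$ and insert the label of a shortest path.

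A \emph{profile} is a map $\varphi$ from the states of $B$ to $\{0,\frac1q,\frac2q,\dots,n\}$ whose minimum on each component is $0$. Given $\varphi$ and a letter $a$, put, for each $D$ and each $s'\in D$,
\[
\psi(s')=\min_{s\in D}\big(\varphi(s)+m_a(s,s')\big),\qquad
\gamma[D]=\min_{s\in D}\psi(s),\qquad
\varphi'(s')=\psi(s')-\gamma[D].
\]
Since $0\le\psi\le n$, the map $\varphi'$ is again a profile.

The \emph{profile graph} $\G$ has as vertices all pairs $(r,\varphi)$ of a state of $A$ and a profile. Each transition $r\xrightarrow{a}r'$ of $A$ gives an edge $(r,\varphi)\to(r',\varphi')$, with label $a$ and \emph{increment} vector $\gamma$. There are at most $n(nq+1)^n$ vertices.

\begin{claim}\label{clm:profile}
If a walk in $\G$ has label $x$, then the $D$-entry of its total increment lies in $[e_D(x),e_D(x)+n]$.
\end{claim}

The \emph{mean} of a cycle of $\G$ is its total increment divided by its length. Let $C$ be a component of $A$ that contains a cycle. We write $P_C$ for the convex hull of the means of those cycles of $\G$ that project into $C$. Simple cycles generate the same hull.

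\begin{claim}\label{clm:formula}
We have
\[
g(\lambda)=\max_{C_1\prec\dots\prec C_m}\ \max_{\theta,\ z_i\in P_{C_i}}\ \min_{D_1\preceq\dots\preceq D_m}\ \sum_{i=1}^m\theta_i\,z_i[D_i].
\]
Here the $C_i$ are components of $A$ containing cycles, the $D_i$ are components of $B$, and $\theta$ is a probability vector.
\end{claim}

\begin{theorem}[Polynomial space]\label{thm:pspace}
Given NFAs for $X,Y$ and a rational $\lambda\in[0,1)$ in binary, the number $g(\lambda)$ is rational and can be computed in polynomial space. Consequently, polynomial space suffices to
\begin{enumerate}
\item decide which of $\delta(X,Y)<\lambda$, $\delta(X,Y)=\lambda$ and $\delta(X,Y)>\lambda$ holds;
\item compute $\delta(X,Y)$ within $2^{-k}$, for $k$ given in unary;
\item compute $\AC(X,Y)$ exactly.
\end{enumerate}
\end{theorem}

\begin{proof}[Sketch proof]
Each $z_i$ in Claim~\ref{clm:formula} is a mixture of at most $n+1$ cycle means. A cycle may be exponentially long, but it can be guessed edge by edge, and its mean has polynomially many bits.
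\end{proof}

\subsection{From Weighted Automata to Edit Distance}

For the lower bounds, fix an algebraic number $\nu\in(0,1)$ and put $\mu=1-\nu$.

A \emph{complete automaton} $W$ has exactly one transition $t=(s,a,s')$ for all states $s,s'$ and every letter $a$. The transition carries a pair of integers $(c_t,\ell_t)$, and its \emph{weight} is $c_t-\nu\ell_t$. Runs may start and end at any state. Let $f_W(w)$ be the least weight of a run on $w$, and let
\[
\rho(W)=\limsup_w f_W(w)/|w|.
\]
Note that $f_W(ww')\ge f_W(w)+f_W(w')$. Our aim is to express the sign of $\rho(W)$ as the sign of $\delta(X,Y)-\nu$. We first treat automata whose pairs are all nearly equal.

\paragraph{Blocks.}
Let $W_1,\dots,W_k$ be complete automata over a common alphabet. Over all their transitions, put $K=\min_t\ell_t$ and $N_t=\ell_t-c_t$. With $\epsilon=\min\{\nu,\mu\}/20$, call the family \emph{flat} if $\epsilon K\ge1$ and every $t$ satisfies
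\[
\ell_t\le(1+\epsilon)K,\qquad |N_t-\mu K|\le\epsilon K.
\]
Introduce a letter $\$$ and, for each letter $a$, new letters $a^{(1)},\dots,a^{(K)}$. The \emph{source block} of $a$ and the \emph{target block} of a transition $t$ reading $a$ are
\[
u_a=a^{(1)}\cdots a^{(K)},\qquad
v_t=a^{(1)}\cdots a^{(\lfloor N_t/2\rfloor)}\ \$^{\,c_t}\ a^{(K-\lceil N_t/2\rceil+1)}\cdots a^{(K)}.
\]
Thus $|v_t|=\ell_t$. For a word $w$, let $u_w$ be the concatenation of the source blocks of its letters. Let $X$ consist of all $u_w$. Let $Y$ consist of all $v_{t_1}\cdots v_{t_r}$ such that $t_1\cdots t_r$ is a run of some $W_i$.

\begin{claim}\label{clm:blocks}
For a flat family and every $w$, we have $e_\nu(u_w,Y)-\nu|u_w|=\min_i f_{W_i}(w)$. The infimum defining $e_\nu(u_w,Y)$ is attained at the word of target blocks of a minimizing run on $w$.
\end{claim}

\paragraph{Cancelling offsets.}
An automaton can be made flat by adding one large pair to all its transitions. If $\nu$ is irrational, this necessarily changes the weights. We instead use several offsets that together form a matrix game of value zero. This is where $\nu$ needs to be algebraic.

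\begin{claim}\label{clm:game}
For every $\eta>0$ there are rational square matrices $E,L$ and probability vectors $\xi,\zeta$ such that $|E_{ij}-\nu|\le\eta$ and $|L_{ij}-1|\le\eta$ for all $i,j$, and
\[
\xi^\top(E-\nu L)=0,\qquad (E-\nu L)\zeta=0.
\]
\end{claim}

\begin{theorem}[Transfer]\label{thm:transfer}
Fix an algebraic $\nu\in(0,1)$. Given a complete automaton $W$ with integers in unary, one can construct in polynomial time NFAs for languages $X,Y$ such that $\delta(X,Y)-\nu$ has the sign of $\rho(W)$.
\end{theorem}

\begin{corollary}\label{cor:values}
Every algebraic number in $[0,1]$ equals $\delta(X,Y)$ for some bounded regular languages $X,Y$.
\end{corollary}

\subsection{The Dichotomy}

\begin{claim}\label{clm:dense}
Let $\nu\in(0,1)$ be irrational. It is undecidable whether a given complete automaton has $\rho(W)=0$ or $\rho(W)>0$, even under the promise that one of the two holds.
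\end{claim}

\begin{proof}[Sketch proof]
We simulate an integer-weighted automaton after scaling its weights by a tiny unit. The unit is spelled out in the input word, which is possible because $\mathbb Z+\nu\mathbb Z$ is dense. Auxiliary runs check that the successive spellings are consistent lower and upper bounds on one positive number. If the unit is small enough, a fixed finite penalty makes the missing transitions useless.
\end{proof}

Combining these results gives our main theorem.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Fix an algebraic number $\nu\in[0,1)$. Given NFAs for $X$ and $Y$, deciding whether $\delta(X,Y)\le\nu$ is \pspace-complete if $\nu$ is rational, and undecidable if $\nu$ is irrational. In the latter case, $\delta(X,Y)=\nu$ is not even semi-decidable. The same holds for $\AH$.
\end{theorem}

In particular, no algorithm outputs the distance of two regular languages in a form that can be tested for equality with algebraic numbers. By Example~\ref{ex:golden}, it is also undecidable whether two given pairs of regular languages are equally far apart.

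\section{$\AH$ for Bounded Context-Free Languages}\label{sec:bounded}

\paragraph{Bounded languages (Preliminaries).}
Given nonempty words $x_1,\dots,x_n$ and $\alpha\in\mathbb N^n$, write $x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$. A \emph{linear set} has the form $\{u_0+U\sigma\mid\sigma\in\mathbb N^r\}$, where $u_0$ and $U$ have entries in $\mathbb N$. The columns of $U$ are its \emph{periods}.

As in~\cite{FM}, languages are given by generators: $X=\{x^\alpha\mid\alpha\in S_X\}$, and $Y=\{y^\beta\mid\beta\in S_Y\}$ with bounding words $y_1,\dots,y_m$. We allow $S_X$ and $S_Y$ to be finite unions of linear sets, with numbers in binary.

A linear set is \emph{stratified} if each period has at most two nonzero entries, and no two periods have supports $\{i,i'\}$ and $\{j,j'\}$ with $i<j<i'<j'$. The BCFLs are exactly the languages given by finite unions of stratified sets~\cite{Gin}. Our upper bounds do not use stratification.

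\paragraph{The linear program.}
The \emph{cyclic edit graph} $G_{ij}$ has vertex set $\mathbb Z_{|x_i|}\times\mathbb Z_{|y_j|}$. From each vertex there are three edges:
\begin{itemize}
\item a deletion, which reads the next letter of $x_i$;
\item an insertion, which writes the next letter of $y_j$;
\item a no-op or substitution, which does both.
\end{itemize}
Each edge has the price of its operation. An \emph{interleaving} $\pi$ is a monotone path of unit steps from $(1,1)$ to $(n,m)$.

Let $\kappa=(\pi,V)$ consist of an interleaving and the period matrix of one of the linear sets of $S_Y$, and let $a\in\mathbb R^n_{\ge0}$. The program has as variables a vector $\tau\ge0$ and a nonnegative circulation on $G_{ij}$ for each $(i,j)\in\pi$. Its constraints are:
\begin{enumerate}
\item for each $i$, the total flow on edges that read a letter of $x_i$ is $a_i|x_i|$;
\item for each $j$, the total flow on edges that write a letter of $y_j$ is $(V\tau)_j|y_j|$.
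\end{enumerate}
Let $\Phi_\kappa(a,\lambda)$ be the least total price of such a flow, and let $\Phi=\min_\kappa\Phi_\kappa$. The program is feasible, using $\tau=0$ and deletions only, and its value is nonnegative.

\begin{claim}\label{clm:lp}
For $\alpha\in\mathbb N^n$ we have $e_\lambda(x^\alpha,Y)=\Phi(\alpha,\lambda)+O(1)$.
\end{claim}

\paragraph{Directions.}
For a period matrix $U$ of $S_X$, let $P_U$ be the convex hull of the vectors $u/|x^u|$, where $u$ ranges over its nonzero periods. Let $P$ be the union of the sets $P_U$.

\begin{claim}\label{clm:vertex}
For every $\lambda\in[0,1)$ we have $g(\lambda)=\max_{a\in P}\Phi(a,\lambda)$. Moreover:
\begin{enumerate}
\item If $\lambda$ is rational, some maximizer has bit length polynomial in that of the input and $\lambda$.
\item There is a finite set of pairs $(p,q)$ of integer polynomials, of polynomially bounded degree and coefficient length, such that for every $\lambda\in[0,1)$ some pair satisfies $q(\lambda)\ne0$ and $g(\lambda)-\lambda=p(\lambda)/q(\lambda)$.
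\end{enumerate}
\end{claim}

\begin{theorem}\label{thm:bounded}
Let $X$ and $Y$ be BCFLs given by generators.
\begin{enumerate}
\item Given a rational $\nu\in[0,1)$, deciding $\delta(X,Y)\le\nu$ is $\Pi_2^p$-complete. It is hard already for $\nu=0$.
\item The number $\delta(X,Y)$ is algebraic. Its minimal polynomial and an isolating interval are computable in polynomial time with a $\Sigma_2^p$ oracle.
\item Every algebraic number in $[0,1]$ occurs as $\delta(X,Y)$.
\end{enumerate}
The same holds for $\AH$.
\end{theorem}

\begin{remark}\label{rem:exp}
The \textsc{Exp} algorithm of~\cite{FM} treats the distance along a direction as a piecewise linear function, and enumerates the vertices of a rational arrangement. However, one variable of that linear program is multiplied by the direction, so its constraint matrix depends on the direction. In Example~\ref{ex:golden} the function is $\min\{\theta,1/(1+\theta)\}$. It is not piecewise linear, and its maximum is irrational. Theorem~\ref{thm:bounded} does not rely on that algorithm, and it implies the \textsc{Exp} bound once the output is allowed to be an algebraic number.
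\end{remark}

\section{Discussion}

Normalizing by the length of the edit path gives a pseudo-metric, but it makes the price of an insertion depend on the threshold. At a rational threshold there are finitely many profiles, and $\AH$ is no harder than NFA universality. At an irrational threshold the price differences are dense, and the problem becomes undecidable. Bounded languages avoid this because finitely many exponents describe each word.

We have not determined whether the distance of two regular languages can be transcendental, or whether the strict inequality $\delta(X,Y)<\nu$ is decidable for irrational algebraic $\nu$. The case of an arbitrary context-free source and a regular target is also not treated here.

\appendix

\section{Details of Example~\ref{ex:golden}}

Let $p$ be an edit path from $x=a^mb^n$ into $Y$ with $N$ no-ops, so that $\wgt(p)/|p|=1-N/|p|$. The no-ops are all on the same letter, since $a$ and $b$ occur in opposite orders in $X$ and $Y$.

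If they are on $b$, then $N/|p|\le n/(m+n)$, with equality for the target $b^n$.

If they are on $a$, then at least $N-1$ operations write $c$'s between them, and $n$ later operations read the $b$'s. Hence $2N+n\le|p|+1$. As $N\le m$,
\[
\frac N{|p|}\le\frac{m}{2m+n}\Big(1+\frac1{|x|}\Big).
\]
The target $(ac)^m$ achieves the ratio $m/(2m+n)$. Thus the distance from $x$ to $Y$ is $\min\{\theta,1/(1+\theta)\}+O(1/|x|)$. The minimum is largest when $\theta^2+\theta=1$. \qed

\section{Proofs of Section~\ref{sec:param}}

\begin{proof}[Proof of Claim~\ref{clm:sign}]
Let $p$ be an edit path from a nonempty word $x$, and let $t=\wgt(p)/|p|$. Then
\[
c_\lambda(p)-\lambda|x|=(t-\lambda)|p|,\qquad (1-t)|p|\le|x|\le|p|,
\]
where we used $|x|=|p|-\ins(p)$ and $\ins(p)\le\wgt(p)$. So $c_\lambda(p)/|x|-\lambda$ lies between $t-\lambda$ and $(t-\lambda)/(1-t)$.

The smaller and the larger of these two quantities are continuous nondecreasing maps from $t\in[0,1]$ to $\mathbb R\cup\{+\infty\}$. Such maps commute with the infimum over $p$ and with the $\limsup$ over $x$, which together turn $t$ into $\delta$.
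\end{proof}

\section{Proofs of Section~\ref{sec:regular}}

\subsection{The Upper Bound}

\begin{proof}[Proof of Claim~\ref{clm:profile}]
The empty word is trivial. Otherwise, let $\varphi$ be the profile at the start of the walk. An edit path can be cut into pieces that read one letter each. So, by induction on $|x|$, the total $D$-increment plus the value of the last profile at $s'\in D$ equals $\min_{s\in D}(\varphi(s)+m_x(s,s'))$. Minimize over $s'$, and use $0\le\varphi\le n$ and $e_D(x)=\min_{s,s'\in D}m_x(s,s')$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:formula}]
Let $R$ denote the right-hand side.

\emph{Upper bound.} Take $x\in X$ with $|x|>n$. An accepting run of $A$ gives a factorization $x=v_0x_1v_1\cdots x_mv_m$ with $\sum_i|v_i|\le n$. Here $x_i$ is read inside a component $C_i$ containing a cycle, and $C_1\prec\dots\prec C_m$.

Lift the run on $x_i$ to a walk in $\G$, starting from any profile. This walk decomposes into simple cycles and $O(1)$ further edges. By Claim~\ref{clm:profile}, there is $z_i\in P_{C_i}$ such that $e_D(x_i)=|x_i|z_i[D]+O(1)$ for all $D$.

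For any $D_1\preceq\dots\preceq D_m$, we can edit each $x_i$ optimally inside $D_i$ and delete the $v_i$. Since $B$ is trim, $O(1)$ insertions connect the pieces into an accepting path. Hence
\[
e_\lambda(x,Y)\le\sum_i|x_i|\,z_i[D_i]+O(1).
\]
Taking $\theta_i$ proportional to $|x_i|$ and the best chain gives $e_\lambda(x,Y)\le R|x|+O(1)$.

\emph{Lower bound.} Fix $C_i,\theta_i,z_i$ attaining $R$. Write $\theta_iz_i=\sum_j\beta_{ij}z_{ij}$, where $\beta_{ij}\ge0$, $\sum_j\beta_{ij}=\theta_i$, and $z_{ij}$ is the mean of a cycle over $C_i$ with label $u_{ij}$.

For a large integer $T$, join the words $u_{ij}^{\lfloor T\beta_{ij}/|u_{ij}|\rfloor}$ by short paths into the label $w_i$ of a closed walk in $C_i$. By \eqref{eq:super} and Claim~\ref{clm:profile},
\[
|w_i|=T\theta_i+O(1),\qquad e_D(w_i)\ge T\theta_iz_i[D]-O(1)\quad\text{for all }D.
\]
There are words $v_i$ of length at most $n$ such that $x=v_0w_1^Tv_1\cdots w_m^Tv_m\in X$. Its length is $T^2+O(T)$.

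Consider any edit path from $x$ into $Y$, together with an accepting run of $B$ on its output. Cut both at the boundaries of the copies of the $w_i$. The run changes component fewer than $n$ times. So, for each $i$, at least $T-n$ copies of $w_i$ are each processed within a single component. Among the components used for these copies, let $D_i$ minimize $z_i[D]$. Then $D_1\preceq\dots\preceq D_m$. Since all prices are nonnegative, the price of the path is at least
\[
(T-n)\sum_i\big(T\theta_iz_i[D_i]-O(1)\big)\ge RT^2-O(T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
The polytopes $P_C$ have dimension at most $n$. By Carath\'eodory's theorem, each $z_i$ in Claim~\ref{clm:formula} is a convex combination of at most $n+1$ means $z_{ij}$ of simple cycles. The entries of such a mean lie in $[0,n]$ and have denominator at most $qn(nq+1)^n$. So they have polynomial bit length.

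Once the chain $(C_i)$ and the means $z_{ij}$ are fixed, it remains to maximize $t$ subject to
\[
\beta_{ij}\ge0,\qquad\sum_{i,j}\beta_{ij}=1,\qquad
t\le\sum_{i,j}\beta_{ij}\,z_{ij}[D_i]\quad\text{for all }D_1\preceq\dots\preceq D_m.
\]
This program has polynomially many variables and attains its optimum at a vertex. By Cramer's rule the vertex has polynomial bit length, regardless of the number of constraints.

A nondeterministic machine now proceeds as follows.
\begin{enumerate}
\item It guesses the chain $(C_i)$.
\item It guesses the cycles, of length at most $n(nq+1)^n$, one edge at a time. It stores only the first vertex, the current vertex, the length and the total increment. Each step is a shortest-path computation in polynomial time.
\item It guesses a probability vector $\beta$ of polynomial bit length.
\item It enumerates the chains $(D_i)$ and outputs the least value of $\sum_{i,j}\beta_{ij}z_{ij}[D_i]$.
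\end{enumerate}
The machine uses polynomial space, and its outputs have polynomial bit length. By Claim~\ref{clm:formula}, the largest output is $g(\lambda)$. By Savitch's theorem, we can test every candidate output deterministically in polynomial space and keep the largest.

Item~1 follows from Claim~\ref{clm:sign}, item~2 by binary search, and item~3 by taking $\lambda=0$.
\end{proof}

\subsection{The Transfer Theorem}

\begin{proof}[Proof of Claim~\ref{clm:blocks}]
Define the \emph{score} of an edit path $p$ as its number of no-ops minus $\mu\,\ins(p)$. If $p$ reads $x$, then $c_\nu(p)-\nu|x|$ equals $\mu|x|$ minus the score. Define the score of a transition as $\sigma_t=N_t-\mu(\ell_t-K)$. Then $\mu K-\sigma_t=c_t-\nu\ell_t$, and flatness gives
\begin{equation}\label{eq:score}
(\mu-2\epsilon)K\le\sigma_t\le(\mu+\epsilon)K.
\end{equation}
It suffices to show that the best score of an edit path from $u_w$ into $Y$ equals the best total score of a run on $w$.

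If $t$ reads $a$, then $u_a$ can be edited into $v_t$ with $N_t$ no-ops, $K-N_t$ substitutions and $\ell_t-K$ insertions. So the score of every run is achieved on its word of target blocks.

Conversely, let $p$ be an edit path from $u_w$ to the target blocks of a run of $W_i$. Put $h=\max_t\lceil N_t/2\rceil$, so that $h\le(\mu/2+\epsilon)K<K/2$. Call $a^{(j)}$ a \emph{left} letter if $j\le h$, and a \emph{right} letter if $j>K-h$. Every no-op is on a left or a right letter. We use two observations.
\begin{itemize}
\item If two no-ops are $d$ positions apart in the source and $d'$ positions apart in the target, then at least $d'-d$ insertions lie between them.
\item An occurrence of $a^{(j)}$ in a target block has at least $j-1$ letters before it and at least $K-j$ letters after it in that block.
\end{itemize}

The \emph{local score} of a source block is its number of no-ops, minus $\mu$ times the number of insertions between its first and last no-op. Call the block \emph{good} if its no-ops all go to one target block $v_t$ and include both a left and a right letter. In that case $t$ reads the letter of the block, and at least $\ell_t-K$ insertions are counted. So the local score is at most $\sigma_t$.

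For a block that is not good, there are two cases.
\begin{itemize}
\item If its no-ops do not include both a left and a right letter, its local score is at most $h$.
\item Otherwise its first and last no-ops, on $a^{(j)}$ and $a^{(j')}$, go to different target blocks. They are $j'-j$ apart in the source and at least $K-j+j'$ apart in the target. So the local score is at most $2h-\mu K\le2\epsilon K$.
\end{itemize}
In both cases, by \eqref{eq:score} and $\epsilon\le\mu/20$, the local score is at most $\sigma_t$ for \emph{every} transition $t$.

Next consider two adjacent good source blocks. They go to different target blocks, because in a target block all left letters precede all right letters. If those target blocks are not adjacent, we speak of a \emph{jump}. At a jump, let the last no-op of the first source block have index $j$, and the first no-op of the second have index $j'$. These no-ops are $K-j+j'$ apart in the source and at least $2K-j+j'$ apart in the target. So at least $K$ insertions lie between them, and no local score counts these. Therefore the score of $p$ is at most the sum of the local scores, minus $\mu K$ for each jump.

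We now build a run of $W_i$ on $w$. Give each good block the transition of its target block. At each jump, change the start state of the second transition to the end state of the first. By \eqref{eq:score}, this loses at most $3\epsilon K\le\mu K$. Finally, give the other blocks transitions that read the correct letters and connect the states already chosen. Both steps are possible because $W_i$ is complete. The score of the resulting run is at least that of $p$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:game}]
Let $M$ be the companion matrix of the minimal polynomial of $\nu$. It is rational, and $\nu$ is a simple eigenvalue. So there are a real row vector $l$ and a real column vector $r$ with $lM=\nu l$, $Mr=\nu r$ and $lr=1$.

Write $l=\sum_i\xi_il_i$ and $r=\sum_j\zeta_jr_j$ as convex combinations of the corners of small rational boxes around $l$ and $r$. Put $E_{ij}=l_iMr_j$ and $L_{ij}=l_ir_j$. For small enough boxes, these are within $\eta$ of $\nu$ and $1$, respectively. Since $(E-\nu L)_{ij}=l_i(M-\nu I)r_j$, both identities follow.
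\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Take $k\times k$ matrices $E,L$ from Claim~\ref{clm:game} with $\eta=\epsilon/10$. They depend only on $\nu$. Let $T$ be the least common multiple of their denominators, multiplied by the least positive integer that makes $\eta T$ at least $1$ and at least the absolute value of every integer of $W$.

For $1\le i\le k$, let $W_i$ have a copy of the states of $W$. Its letters are the pairs $(a,j)$, with $a$ a letter of $W$ and $1\le j\le k$. If $(s,a,s')$ carries $(c,\ell)$ in $W$, then $(s,(a,j),s')$ carries $(c+TE_{ij},\ \ell+TL_{ij})$ in $W_i$.

Every new pair satisfies $|c_t-\nu T|\le2\eta T$ and $|\ell_t-T|\le2\eta T$. Hence $\ell_t-K\le4\eta T$ and $|N_t-\mu K|\le6\eta T$, while $\epsilon K\ge9\eta T$. So the family is flat. Its languages $X,Y$ have NFAs of polynomial size, since $T$ is linear in the largest integer of $W$.

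For $w=(a_1,j_1)\cdots(a_r,j_r)$ we have
\[
\min_if_{W_i}(w)=f_W(a_1\cdots a_r)+T\min_i\sum_{b=1}^r(E-\nu L)_{ij_b}.
\]
The last minimum is at most $0$, as is seen by averaging over $i$ with weights $\xi_i$. It is at least $-O(1)$ if each $j$ occurs $r\zeta_j+O(1)$ times, and this can be arranged for any $a_1\cdots a_r$. By Claim~\ref{clm:blocks}, $g(\nu)-\nu=\rho(W)/K$. Claim~\ref{clm:sign} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
We have $\delta(a^*,a^*)=0$ and $\delta(a^*,b^*)=1$. For $\nu\in(0,1)$, apply the preceding construction to the automaton with one state, one letter and the pair $(0,0)$. It gives source blocks $u_j$ and target blocks $v_{ij}$. Take
\[
X=u_1^*\cdots u_k^*,\qquad Y=\bigcup_iv_{i1}^*\cdots v_{ik}^*.
\]
Both languages are regular and bounded. For each $x\in X$, the optimal target given by Claim~\ref{clm:blocks} belongs to this smaller $Y$. The preceding computation depends only on how often each $j$ occurs, so it gives $g(\nu)=\nu$.
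\end{proof}

\subsection{The Lower Bounds}

Both reductions use the following construction. Let $\K$ be an automaton with initial and final states, and with at most one transition for each triple $(s,a,s')$, of weight in $\mathbb Z+\nu\mathbb Z$. Its \emph{completion} $\widehat\K$ has an extra letter $\#$ and three kinds of transitions:
\begin{itemize}
\item the transitions of $\K$, with their weights;
\item $(s,\#,s')$ with weight $0$, for $s$ final and $s'$ initial;
\item all remaining triples, with weight $21$. We call these \emph{penalties}.
\end{itemize}
It has two properties.
\begin{enumerate}
\item[(P1)] If every word has an accepting run of $\K$ of weight at most $0$, then $\rho(\widehat\K)=0$. Indeed, joining such runs at the letters $\#$ gives $f_{\widehat\K}\le0$, while $f_{\widehat\K}(\#^r)\ge0$.
\item[(P2)] If $f_{\widehat\K}(\#w\#)>0$ for some $w$, then $\rho(\widehat\K)>0$. This follows by superadditivity, applied to the powers of $\#w\#$.
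\end{enumerate}

\begin{proof}[Proof of Claim~\ref{clm:dense}]
Let $\K_0$ be an NFA over $\Gamma$ with transition weights in $\{-1,0,1\}$. Call a word a \emph{witness} if all accepting runs on it have positive weight. It is undecidable whether a nonempty witness exists \cite{Krob,ABK}; this is \cite[Theorem~1]{DGM} with the weights negated. By adding an isolated state that is both initial and final, we may assume that the empty word is not a witness.

\emph{Construction.} Add four letters $l_+,l_-,h_+,h_-$. For a word $b$ over these letters, put
\[
\lo b=\nu|b|_{l_+}-|b|_{l_-},\qquad \hi b=\nu|b|_{h_+}-|b|_{h_-}.
\]
Every word over the enlarged alphabet factors uniquely as $w=b_0a_1b_1\cdots a_mb_m$, with $a_i\in\Gamma$ and the $b_i$ over the new letters. We build $\K$ so that the weights of its accepting runs on $w$ are exactly the following:
\begin{enumerate}
\item[(a)] $\lo b_0$ and $\hi b_0-\lo b_0$;
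\item[(b)] $\lo b_{i-1}-\lo b_i$ and $\hi b_i-\hi b_{i-1}$, for $1\le i\le m$;
\item[(c)] $\sum_{i=1}^m(z_i^+\lo b_i-z_i^-\hi b_i)$, for each accepting run of $\K_0$ on $a_1\cdots a_m$ with weights $z_1,\dots,z_m$.
\end{enumerate}
Here $z^+=\max\{z,0\}$ and $z^-=\max\{-z,0\}$.

Each state of $\K$ has coefficients $(\alpha,\beta)\in\{-1,0,1\}^2$. On $l_+,l_-,h_+,h_-$ it has only self-loops, of weights $\alpha\nu,-\alpha,\beta\nu,-\beta$, respectively. So reading $b$ there contributes $\alpha\lo b+\beta\hi b$. All transitions on $\Gamma$ have weight $0$. The automaton $\K$ is the disjoint union of the following parts.
\begin{itemize}
\item For (a), an initial state with coefficients $(1,0)$, or $(-1,1)$, moves on $\Gamma$ to an absorbing state with coefficients $(0,0)$. Both states are final.
\item For (b), four states are joined in a row by letters of $\Gamma$. The outer two loop on $\Gamma$ and have coefficients $(0,0)$. The inner two have coefficients $(1,0),(-1,0)$, or $(0,-1),(0,1)$. The first two states are initial and the last two are final.
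\item For (c), the states are pairs $(s,z)$, recording a state of $\K_0$ and the weight of the last transition taken, initially $0$. The coefficients are $(z^+,-z^-)$, and acceptance is as in $\K_0$.
\end{itemize}

\emph{Suppose that there is no witness.} Assume that some $w$ makes all the weights in (a)--(c) positive. By (a) and (b), $\lo b_0>0$ and $\lo b_i\le\lo b_0\le\hi b_i$ for all $i$. Then (c) gives $\lo b_0\sum_iz_i>0$ for every accepting run of $\K_0$ on $a_1\cdots a_m$. This makes $a_1\cdots a_m$ a witness, a contradiction. So (P1) applies, and $\rho(\widehat\K)=0$.

\emph{Suppose that $a_1\cdots a_m$ is a witness.} Put $u=1/(2m+2)$. Since $\nu$ is irrational, the set $\{i\nu-j\mid i,j\in\mathbb N\}$ is dense in $\mathbb R$. So we can choose the letter counts of the $b_i$ such that
\[
u-u^2<\lo b_m<\dots<\lo b_0<\hi b_0<\dots<\hi b_m<u+u^2.
\]
The weights in (a) and (b) are then positive. Those in (c) are at least $u-mu^2>0$.

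Order the letters of each $b_i$ as follows, treating first $l_\pm$ and then $h_\pm$. While both signs remain, write the negative letter if the running value is positive, and the positive letter otherwise. Once one sign is exhausted, the running value moves monotonically to its final value, which lies in $(0,1)$. Thus both values of every prefix of $b_i$ lie in $[-1,1]$. Both values of every factor of $b_i$ therefore lie in $[-2,2]$.

Now consider any path of $\K$, accepting or not, on a factor of $w$. The words $b_i$ that it reads in full contribute at least $-\sum_i(\lo b_i+\hi b_i)\ge-2$ in total. At most two are read in part, and each of these contributes at least $-4$. So the path has weight at least $-10$.

A run of $\widehat\K$ on $\#w\#$ without penalties is an accepting run of $\K$ on $w$, so it has positive weight. A run with $j\ge1$ penalties consists of these penalties, at most $j+1$ paths of $\K$ on factors of $w$, and $\#$-transitions of weight $0$. Its weight is at least $21j-10(j+1)>0$. By (P2), $\rho(\widehat\K)>0$.
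\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Let $\nu$ be rational. Membership in \pspace{} is Theorem~\ref{thm:pspace}. Hardness for $\nu=0$ is proved in~\cite{FM}. For $\nu>0$ we reduce from NFA universality. Give all transitions of an NFA $\K$ weight $0$. If $\K$ is universal, then $\rho(\widehat\K)=0$ by (P1). If it rejects $w$, then every run on $\#w\#$ uses a penalty, and $\rho(\widehat\K)>0$ by (P2). Now apply Theorem~\ref{thm:transfer}.

Let $\nu$ be irrational. By Claim~\ref{clm:dense} and Theorem~\ref{thm:transfer}, no algorithm distinguishes $\delta(X,Y)=\nu$ from $\delta(X,Y)>\nu$. The latter is semi-decidable, using the approximations of Theorem~\ref{thm:pspace}. So the former is not.

The statements for $\AH$ follow from \eqref{eq:sym}.
\end{proof}

\section{Proofs of Section~\ref{sec:bounded}}

\begin{proof}[Proof of Claim~\ref{clm:lp}]
One edit to either of two words changes the least price of an edit path between them by at most $1$. We use this freely.

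\emph{From paths to flows.} Take an edit path from $x^\alpha$ to $y^{v_0+V\tau}\in Y$. At an extra price of $O(1)$, replace its target by $y^{V\tau}$. The indices $(i,j)$ of the powers being read and written never decrease along the path. So the path splits into walks in the graphs $G_{ij}$ along some interleaving $\pi$.

Decompose each walk into cycles and $O(1)$ other edges, and discard the latter. This gives circulations in which each constraint falls short by at most $O(1)$. Since $\pi$ meets every row and every column, we can make up the shortfalls with flow on cycles of deletions and on cycles of insertions. Hence $\Phi(\alpha,\lambda)\le e_\lambda(x^\alpha,Y)+O(1)$.

\emph{From flows to paths.} Take $\kappa=(\pi,V)$ and a solution attaining $\Phi(\alpha,\lambda)$. Write each circulation as a nonnegative combination of $O(1)$ simple cycles, and round the coefficients down. A cycle of $G_{ij}$, traversed repeatedly, is an edit path from a rotation of a power of $x_i$ to a rotation of a power of $y_j$. Such a rotation is within $O(1)$ edits of the power itself.

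Concatenate these paths in the order of $\pi$. The result has price at most $\Phi(\alpha,\lambda)$. By the constraints, its source is within $O(1)$ edits of $x^\alpha$, and its target is within $O(1)$ edits of $y^{v_0+V\lfloor\tau\rfloor}\in Y$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:vertex}]
The program for $\Phi_\kappa$ has the form $\min\{c_\lambda\cdot z\mid Mz=Ja,\ z\ge0\}$. The integer matrices $M,J$ have polynomial size and depend on neither $a$ nor $\lambda$. The vector $c_\lambda$ is affine in $\lambda$.

After deleting redundant rows, the optimum is attained by a basic feasible solution of the dual. Each basic solution of the dual is affine in $\lambda$, with rational coefficients of polynomial length, and its feasibility does not depend on $a$. So there is a finite set $\mathcal L$ of vectors $v(\lambda)=v^0+\lambda v^1$, with rational coefficients of polynomial length, having the following property. For each $\kappa$ and $\lambda$, the function $\Phi_\kappa(\cdot,\lambda)$ is the maximum of $a\mapsto v(\lambda)\cdot a$ over some subset of $\mathcal L$.

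In particular, $\Phi(\cdot,\lambda)$ is continuous and positively homogeneous. The limits of $\alpha/|x^\alpha|$, for $\alpha\in S_X$ with $|x^\alpha|\to\infty$, are exactly the points of $P$. So Claim~\ref{clm:lp} gives $g(\lambda)=\max_{a\in P}\Phi(a,\lambda)$.

Fix $\lambda$ and a maximizer $a^*\in P_U$. For each $\kappa$, choose $v_\kappa\in\mathcal L$ from the subset above that attains $\Phi_\kappa(a^*,\lambda)$. Express $a\in P_U$ by convex coefficients on the normalized periods, and consider the program
\[
\text{maximize } t\quad\text{subject to}\quad a\in P_U,\quad t\le v_\kappa(\lambda)\cdot a\ \text{ for all }\kappa.
\]
Every feasible point satisfies $t\le\Phi(a,\lambda)\le g(\lambda)$, and $(a^*,g(\lambda))$ is feasible. So an optimal vertex has $t=\Phi(a,\lambda)=g(\lambda)$.

This vertex solves a nonsingular square system of polynomial size. Its entries are affine in $\lambda$, with rational coefficients of polynomial length. The system belongs to a finite family that does not depend on $\lambda$. Cramer's rule gives both assertions.
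\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
\emph{Membership in $\Pi_2^p$.} By Claims~\ref{clm:sign} and~\ref{clm:vertex}, $\delta(X,Y)\le\nu$ holds if and only if, for every $a\in P$ of polynomial length, there is $\kappa$ with $\Phi_\kappa(a,\nu)\le\nu$. The object $\kappa$ has polynomial size. Both $a\in P$ and the last inequality are tested by linear programming in polynomial time.

\emph{The exact value.} Let $\delta=\delta(X,Y)$. The numbers $0$ and $1$ are algebraic, so suppose $0<\delta<1$. Choose a sequence $\lambda_k\to\delta$ in $[0,1)\setminus\{\delta\}$ for which the same pair $(p,q)$ of Claim~\ref{clm:vertex} applies. By Claim~\ref{clm:sign}, the numbers $g(\lambda_k)-\lambda_k$ are nonzero and tend to $0$. Since $p(\lambda_k)=(g(\lambda_k)-\lambda_k)\,q(\lambda_k)$, the polynomial $p$ is nonzero and $p(\delta)=0$.

The minimal polynomial of $\delta$ divides $p$, so it too has polynomial degree and coefficient length. Given bounds $d$ and $H$ on the degree and height of an algebraic number, its minimal polynomial can be recovered in polynomial time from an approximation accurate to $\mathrm{poly}(d,\log H)$ bits~\cite{KLL}. Binary search with the threshold oracle supplies these bits. By the standard root separation bound, it also supplies an isolating interval. Item~3 is Corollary~\ref{cor:values}.

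\emph{Hardness.} Given positive integers $q_1,\dots,q_k$ and $R\le R'$ in binary, it is $\Pi_2^p$-hard to decide whether every integer in $[R,R']$ is the sum of a subset of the $q_j$. This is the complement of the Subset Sum Interval problem of~\cite{EW}. Put $Q=\sum_jq_j$, and write $\langle u,v\rangle=\mathbb Nu+\mathbb Nv$. Exponents without a stated restriction range over $\mathbb N$.

Let $X$ consist of the words
\[
\Big(\prod_j\mathtt c_j^{n_j}\mathtt d_j^{n_j}\Big)\mathtt h^N\mathtt z^M
\qquad\text{with }(N,M)\in\langle(4,4R+1),(1,R'+1)\rangle.
\]
Let $Y_0$ consist of the words
\[
\Big(\prod_j\mathtt c_j^{p_j}\mathtt d_j^{p_j}\mathtt c_j^{r_j}\mathtt d_j^{s_j}\Big)\mathtt h^N\mathtt z^M
\qquad\text{with }\Big(N,\ M-\sum_jq_jr_j\Big)\in\langle(1,0),(2,3)\rangle.
\]
Let $Y_j^+$ and $Y_j^-$ consist of the words $\big(\prod_i\mathtt c_i^{n_i}\mathtt d_i^{n'_i}\big)\mathtt h^N\mathtt z^M$ such that $(n_j,N)$ lies in $\langle(1,0),(4Q+1,4Q)\rangle$ and in $\langle(0,1),(4Q-1,4Q)\rangle$, respectively. Let $Y=Y_0\cup\bigcup_j(Y_j^+\cup Y_j^-)$.

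Each of these languages is given by a stratified linear set of polynomial size. For $Y_0$, a period with two nonzero entries either joins two adjacent positions or involves the last position, so no two periods cross. The restrictions imply the inequalities
\[
\begin{array}{ll}
X:\ \ (R+\tfrac14)N\le M\le(R'+1)N,&\qquad Y_0:\ \ 0\le M-\sum_jq_jr_j\le\tfrac32N,\\[3pt]
Y_j^+:\ \ n_j\ge N+N/(4Q),&\qquad Y_j^-:\ \ n_j\le N-N/(4Q).
\end{array}
\]
Conversely, a word of the respective form that satisfies the inequality is within $O(1)$ edits of the respective language.

Suppose that every integer in $[R,R']$ is a subset sum, and let $x\in X$. If $|n_j-N|\ge N/(4Q)$ for some $j$, then $x$ is within $O(1)$ edits of $Y_j^+$ or $Y_j^-$. Otherwise $N>0$, and $S=\lfloor M/N-\frac14\rfloor$ lies in $[R,R']$. Choose $J$ with $\sum_{j\in J}q_j=S$. Put $(p_j,r_j,s_j)=(0,n_j,n_j)$ for $j\in J$, and $(p_j,r_j,s_j)=(n_j,0,0)$ for $j\notin J$. This writes $x$ in the form used for $Y_0$, and
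\[
\Big|\sum_jq_jr_j-SN\Big|\le\tfrac14N,\qquad \tfrac14N\le M-SN\le\tfrac54N.
\]
So $x$ is within $O(1)$ edits of $Y_0$. Hence $g(0)=0$, and $\delta(X,Y)=0$.

Suppose instead that some integer $S\in[R,R']$ is not a subset sum. For infinitely many $t$, the language $X$ contains the word $x_t$ with $n_1=\dots=n_k=N=4t$ and $M=(4S+3)t$. Assume that $\delta(X,Y)=0$. By Claim~\ref{clm:sign}, there are $y_t\in Y$ with $\ed(x_t,y_t)=o(t)$. The letter counts of $x_t$ and $y_t$ agree up to $o(t)$. So, for large $t$, the word $y_t$ lies in no $Y_j^\pm$. It therefore lies in $Y_0$, with $p_j+r_j=4t+o(t)$.

No $\mathtt d_j$ precedes a $\mathtt c_j$ in $x_t$. Hence an edit path cannot have no-ops in both parts of the factor $\mathtt d_j^{p_j}\mathtt c_j^{r_j}$, and so $\min\{p_j,r_j\}=o(t)$. Along a subsequence, each $r_j/(4t)$ thus tends to $0$ or $1$, and $\sum_jq_jr_j/(4t)$ tends to a subset sum $S'$. The inequality for $Y_0$ gives $0\le S+\frac34-S'\le\frac32$. This forces $S'=S$, a contradiction.

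Finally, $X\cup Y$ is also given by stratified generators of polynomial size. So the statements for $\AH$ follow from \eqref{eq:sym} and from treating both directions.
\end{proof}

\end{document}
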